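# Failure of the finite-size scaling hypothesis for the Euclidean bipartite matching problem at small cost exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caracciolo, Lucibello, Parisi and Sicuro conjectured that, on the torus of dimension $d>2$, the rescaled average cost of the Euclidean bipartite matching problem has a finite-size correction of order $N^{-(d-2)/d}$ for every cost exponent $p>0$. For $d=3$ their ansatz makes this correction negative. We prove that, for $0<p<d/2$ and every $N$, the cost cannot fall below its limit by more than an explicit constant times $N^{p/d-1/2}$. The prediction is therefore false for $d=3$ and $p<1/2$. For $d=1,2$ we prove upper bounds with the same exponent, and we show that this exponent is attained for $d=1$ and $p$ close to $1/2$. The main tool is an exact inequality between a torus and its covers.

## I. Introduction and Main Results

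In the *Euclidean bipartite matching problem*, $N$ blue points $\mathbf b_i$ and $N$ red points $\mathbf r_i$ are drawn independently and uniformly on the flat torus $\mathbb R^d/\mathbb Z^d$. A pair of points of opposite colours costs the $p$-th power of their distance, and one looks for the cheapest perfect matching. We study the rescaled average cost

$$
\beta_N=N^{\frac pd-1}\;\overline{\min_{\pi\in\mathcal S_N}\sum_{i=1}^N\|\mathbf b_i-\mathbf r_{\pi(i)}\|^p},\tag{1}
$$

where the bar denotes the average over the points.

The leading behaviour is well understood. Subadditivity arguments, usually given on the cube, show that the rescaled cost has a finite limit $e=e_d^{(p)}$ for $0<p<d/2$ [1–3], and for all $p\ge1$ when $d\ge3$ [4]. For $d=2$ and $p\ge1$ it diverges as a power of $\ln N$ [5].

Caracciolo, Lucibello, Parisi and Sicuro [6] proposed that the optimal cost depends on the difference $\delta\rho$ of the two densities through the quadratic form $A_d^{(p)}\sum_{\mathbf n\ne\mathbf 0}|\delta\hat\rho_{\mathbf n}|^2/(4\pi^2\|\mathbf n\|^2)$. Here $A_d^{(p)}>0$, and $A_d^{(2)}=1$. For $d>2$ and every $p>0$ this ansatz predicts

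$$
\beta_N=e+\alpha_d^{(p)}N^{-\gamma_d}+o(N^{-\gamma_d}),\qquad \gamma_d=\frac{d-2}{d},\qquad \alpha_d^{(p)}=A_d^{(p)}\,\frac{\zeta_d(1)}{2\pi^2},\tag{2}
$$

where $\zeta_d$ is the Epstein zeta function of $\mathbb Z^d$. Since $\zeta_3(1)/2\pi^2=-0.4515\ldots$, the predicted correction in three dimensions is negative. The simulations of Ref. [6] agree with Eq. (2) for $p=1,2,3,4$.

Much of the later work concerns the plane or the quadratic cost. Ambrosio, Stra and Trevisan [7] proved the leading term predicted in Ref. [6] for $d=p=2$, and the leading planar constant is now known for every $p\ge1$ [8]. The fluctuations of the quadratic cost are treated in Ref. [9], and the dependence of the limit on boundary conditions in Ref. [10]. For concave costs on the line, see Refs. [11, 12]. To our knowledge, Eq. (2) has not been decided in the literature for any $p\ne2$.

Our main result is that, for every $d\ge1$, every $0<p<d/2$ and every $N\ge1$,

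$$
\boxed{\;\beta_N\ge e-K\,N^{-\gamma^*},\qquad \gamma^*=\frac12-\frac pd,\qquad K=(4d)^{p/2}\left(1+\frac{\sqrt2\,p}{d-2p}\right).\;}\tag{3}
$$

We have $\gamma^*>\gamma_d$ exactly when $p<2-d/2$. In particular,

$$
\liminf_{N\to\infty}N^{1/3}(\beta_N-e)\ge0\qquad\text{for } d=3,\quad 0<p<\tfrac12,\tag{4}
$$

so **the prediction (2) is false in this range**.

On the cube, lower bounds of this kind follow from subadditivity [2–4]. They do not pass to the torus, where the cost is smaller because pairs may cross the boundary. The natural size of this difference is $N^{-1/d}$, which for $d=3$ is the order of the term to be tested.

We complement Eq. (3) with upper bounds. Throughout, $C$ denotes a constant depending only on $d$ and $p$. For $0<p<d/2$ and $N\ge2$,

$$
\beta_N-e\le C\times
\begin{cases}
N^{-\gamma^*} & p>\frac{d-1}2,\\[2pt]
N^{-\gamma^*}\ln N & p=\frac{d-1}2,\\[2pt]
N^{-\gamma^*}(\ln N)^{1-2p} & d=2,\ p<\frac12,\\[2pt]
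N^{-\frac1d+\frac{p}{d(d-1)}} & d>2,\ p<\frac{d-1}2.
\end{cases}\tag{5}
$$

Thus for $d=1,2$ the average total cost is $eN^{1-p/d}+O(\sqrt N)$, up to a logarithm when $d=2$ and $p\le1/2$.

Finally, the exponent $\gamma^*$ cannot be improved in general, and neither can the pole of $K$ at $p=d/2$. There are absolute constants $p_0<1/2$ and $c>0$ such that, for $d=1$, $p_0<p<1/2$ and every $N\ge1$,

$$
-\frac{\sqrt2}{1-2p}\le N^{\gamma^*}(\beta_N-e)\le-\frac{c}{1-2p}.\tag{6}
$$

The proofs use a version of the problem in which points may be left unmatched at a price, as in Wästlund's work on the mean-field model [13]. The key step is that, in this version, a torus is never cheaper per unit volume than its covers. We derive this from a theorem of Shapley [14], by an interpolation in the spirit of those used for spin glasses [15]. To remove the price we use the fact that nearby unmatched points have the same colour. That observation was used for stable matchings in Ref. [16], and here we combine it with a variance inequality.

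## II. A lower bound for generic $p$

From now on $0<p<d/2$. We rescale lengths so that each colour has unit density. The torus becomes $\mathsf T_L=\mathbb R^d/L\mathbb Z^d$ with $L=N^{1/d}$, and $N\beta_N$ is the average optimal total cost on it.

On a torus or cube of volume $N$ we use two ensembles. The *fixed ensemble* has $N$ independent uniform points of each colour. In the *Poisson ensemble* the two colours form independent Poisson processes of unit intensity, and $N$ need not be an integer. Cubes always carry the Euclidean distance.

### A. The partial matching problem

Let $\omega$ be a finite configuration of blue and red points, and let $u\ge0$ be a bounded *penalty* function, the same for both colours. Define

$$
F(\omega)=\min_\pi\Bigg[\sum_{(\mathbf b,\mathbf r)\in\pi}\|\mathbf b-\mathbf r\|^p+\sum_{x\text{ unmatched}}u(x)\Bigg],\tag{7}
$$

where $\pi$ runs over all partial matchings between blue and red points.

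To break ties, give each point an independent uniform mark in $(0,1)$, and choose a minimizer whose unmatched points have the smallest total mark. Distinct sets almost surely have distinct total marks, so the unmatched set $U(\omega)$ is then unique. We write $\omega+x$ for $\omega$ with a point $x$ added.

We need four properties.

* **(P1)** $|F(\omega+x)-F(\omega)|\le\sup u$.
* **(P2)** If $\mathbf b,\mathbf r\in U(\omega)$ have opposite colours, then $\|\mathbf b-\mathbf r\|^p\ge u(\mathbf b)+u(\mathbf r)$. Every matched pair satisfies the reverse inequality.
* **(P3)** The symmetric difference of $U(\omega+x)$ and $U(\omega)$ consists of exactly one point.
* **(P4)** If $x_1,\dots,x_m$ have the same colour, then

$$
F(\omega+x_1+\dots+x_m)-F(\omega)\ge\sum_{i=1}^m\big[F(\omega+x_i)-F(\omega)\big].\tag{8}
$$

For (P1), leave the new point unmatched, or delete it and leave its partner unmatched. If (P2) failed, adding or removing one pair would lower the cost. Properties (P3) and (P4) are proved in Appendix A. The latter is Shapley's theorem [14] that points on the same side of an assignment problem are substitutes.

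We write $F_\ell$ and $U_\ell$ when the penalty is the constant $u=\ell^p/2$. By (P2), no matched pair is then longer than $\ell$. In the fixed ensemble $F_\ell$ is at most the optimal cost of a perfect matching. By (P2), the two are equal once $\ell$ exceeds the diameter of the space.

The two ensembles can be coupled by adding or deleting points. On average at most $\sqrt N$ points of each colour are involved, so (P1) gives

$$
\Big|\,\overline{F_\ell}^{\,\text{fixed}}-\overline{F_\ell}^{\,\text{Poisson}}\Big|\le\ell^p\sqrt N.\tag{9}
$$

### B. The number of unmatched points

Call a partition of the space *admissible* if $\|x-y\|^p<u(x)+u(y)$ whenever $x$ and $y$ lie in the same cell. We claim that, in either ensemble, an admissible partition with $J$ cells implies

$$
\overline{|U|}\le\sqrt{2NJ}.\tag{10}
$$

Let $Z_j$ be the number of blue minus the number of red unmatched points in cell $j$. By (P2), the unmatched points of one cell all have the same colour, so $|U|=\sum_j|Z_j|$. Exchanging the colours shows that $\overline{Z_j}=0$.

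We use the Efron–Stein inequality [17, Theorem 3.1] and the Poincaré inequality for Poisson processes [18, Theorem 18.7]. They state, respectively, that

$$
\operatorname{Var}Z\le\sum_i\overline{\big(Z-Z^{(i)}\big)^2},\qquad
\operatorname{Var}Z\le\int\overline{\big(Z(\omega+x)-Z(\omega)\big)^2}\,\mu(dx).
$$

In the first, $Z$ is a square-integrable function of independent variables, and $Z^{(i)}$ is any function of all but the $i$-th of them. We take for $Z^{(i)}$ the value of $Z$ after the $i$-th point is deleted. In the second, $Z$ is a square-integrable function of a Poisson process with intensity $\mu$. Here this is the process of coloured and marked points, and $\mu$ has mass $2N$.

By (P3), adding or deleting a point changes exactly one of the $Z_j$, by $\pm1$. Summing either inequality over $j$ therefore gives $\sum_j\overline{Z_j^2}\le2N$. Equation (10) follows from the Cauchy–Schwarz inequality.

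Now take a constant penalty on $\mathsf T_L$, with $0<\ell\le\sqrt d\,L$. The partition into $(\lfloor\sqrt d\,L/\ell\rfloor+1)^d\le(2\sqrt d\,L/\ell)^d$ equal cubes is admissible. Hence

$$
\overline{|U_\ell|}\le\kappa\,L^d\,\ell^{-d/2},\qquad\kappa=\sqrt2\,(4d)^{d/4}.\tag{11}
$$

For a given configuration, $F_\ell$ is a minimum of finitely many affine functions of $\ell^p$. Its slope is $|U_\ell|/2$ except at finitely many values. For $0<\ell\le\ell'\le\sqrt d\,L$ we obtain, in either ensemble,

$$
\frac{\overline{F_{\ell'}}-\overline{F_\ell}}{L^d}
=\frac p2\int_\ell^{\ell'}\frac{\overline{|U_s|}}{L^d}\,s^{p-1}\,ds
\le\frac{\kappa p}2\int_\ell^{\ell'}s^{p-\frac d2-1}\,ds
\le\frac{\kappa p}{d-2p}\,\ell^{\,p-\frac d2}.\tag{12}
$$

### C. The infinite-volume limit

Let $f_\ell(L)=L^{-d}\,\overline{F_\ell}$ in the Poisson ensemble on $\mathsf T_L$. We first check that $e_\ell=\lim_{L\to\infty}f_\ell(L)$ exists.

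Let $g$ be the corresponding quantity for a cube of side $h$, and place $\lfloor L/h\rfloor^d$ disjoint such cubes in $\mathsf T_L$, with $L\ge2h$. Solving each cube separately, and leaving all other points unmatched, gives $\limsup_L f_\ell(L)\le g$.

Conversely, restrict an optimal matching of the torus to the cubes. Only points within distance $\ell$ of the boundary of their cube can lose their partner. On average there are at most $4d\ell h^{d-1}$ such points per cube, and each pays $\ell^p/2$. Thus $g\le\liminf_L f_\ell(L)+2d\ell^{p+1}/h$. Letting $h\to\infty$ shows that the limit exists.

Next apply Eq. (12) in the fixed ensemble with $\ell'=\sqrt d\,L$, for which $\overline{F_{\ell'}}=N\beta_N$. Together with Eq. (9), this shows that every limit point of $\beta_N$ lies between $e_\ell$ and $e_\ell+\frac{\kappa p}{d-2p}\ell^{p-d/2}$. Since $\ell$ is arbitrary, $\beta_N$ converges, and its limit $e$ satisfies

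$$
0\le e-e_\ell\le\frac{\kappa p}{d-2p}\,\ell^{\,p-\frac d2}\qquad\text{for every }\ell>0.\tag{13}
$$

### D. The covering inequality

We now show that, for all $\ell,L>0$ and every integer $k\ge1$,

$$
f_\ell(L)\ge f_\ell(kL),\qquad\text{and consequently}\qquad f_\ell(L)\ge e_\ell.\tag{14}
$$

The torus $\mathsf T_{kL}$ covers $\mathsf T_L$. Each point $x\in\mathsf T_L$ has $m=k^d$ preimages $x_1,\dots,x_m$, to which we give the colour of $x$. In this way a configuration $\eta$ on $\mathsf T_L$ lifts to a periodic configuration $\tilde\eta$ on $\mathsf T_{kL}$. Each matched pair lifts to $m$ disjoint pairs of the same length, so

$$
F_\ell(\tilde\eta)\le k^dF_\ell(\eta).\tag{15}
$$

We interpolate between periodic and independent points. For $0\le t\le1$, let $\eta_t$ be a Poisson configuration on $\mathsf T_L$ with intensity $t$ for each colour. Let $\xi_t$ be an independent Poisson configuration on $\mathsf T_{kL}$ with intensity $1-t$ for each colour. Set $\omega_t=\tilde\eta_t+\xi_t$.

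For a Poisson process $\eta$ with finite intensity measure $t\mu$, and a functional $\Phi$ growing at most linearly with the number of points, termwise differentiation of the Poisson series gives

$$
\frac{d}{dt}\overline{\Phi(\eta)}=\int\overline{\Phi(\eta+x)-\Phi(\eta)}\,\mu(dx).
$$

This applies to both $\eta_t$ and $\xi_t$, because $0\le F_\ell(\omega)\le\ell^p|\omega|/2$. Writing the integral over $\mathsf T_{kL}$ as an integral over $\mathsf T_L$ of a sum over preimages, we find

$$
\frac{d}{dt}\overline{F_\ell(\omega_t)}
=\sum_{\text{colours}}\int_{\mathsf T_L}
\overline{F_\ell(\omega_t+x_1+\dots+x_m)-F_\ell(\omega_t)-\sum_{i=1}^m\big[F_\ell(\omega_t+x_i)-F_\ell(\omega_t)\big]}\;dx.\tag{16}
$$

The points $x_1,\dots,x_m$ have the same colour, so the integrand is non-negative by (P4). Using Eq. (15),

$$
k^dL^df_\ell(L)\ge\overline{F_\ell(\omega_1)}\ge\overline{F_\ell(\omega_0)}=(kL)^df_\ell(kL).
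$$

This is the first inequality in Eq. (14). The second follows on letting $k\to\infty$.

We can now prove the main result. For any $\ell>0$, Eqs. (9), (14) and (13) give

$$
\beta_N\ge\frac{\overline{F_\ell}^{\,\text{fixed}}}{N}\ge f_\ell(L)-\frac{\ell^p}{\sqrt N}\ge e-\frac{\kappa p}{d-2p}\,\ell^{\,p-\frac d2}-\frac{\ell^p}{\sqrt N}.\tag{17}
$$

Choose $\ell=2\sqrt d\,L$. Then $\kappa\ell^{-d/2}=\sqrt{2/N}$ and $\ell^p=(4d)^{p/2}N^{p/d}$, and Eq. (17) becomes Eq. (3). For $d=3$ it gives $N^{1/3}(\beta_N-e)\ge-KN^{(2p-1)/6}$, which proves Eq. (4).

## III. Upper bounds

We cut a cube out of a much larger torus, and then raise the penalty near its boundary until the points that lost their partners are matched again.

### A. The length of the pairs

Consider an optimal matching for $F_\ell$ in the Poisson ensemble on $\mathsf T_R$, with $R\ge\ell$. Let $n(r)$ be the average number of pairs longer than $r$, per unit volume. Then $n(r)\le1$, and $n(r)=0$ for $r\ge\ell$.

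For $s\le\ell$, removing the pairs longer than $s$ gives a competitor for $F_s$. Each pair longer than $2s$ saves at least $(2^p-1)s^p$, so

$$
(2^p-1)\,s^p\,n(2s)\le f_\ell(R)-f_s(R).
$$

Equation (12) and the inequality $2^p-1\ge p/2$ then give

$$
n(2s)\le\kappa\,s^{-d/2}\min\Big\{\frac2{d-2p},\ \ln\frac\ell s\Big\}.
$$

The average total length of the pairs per unit volume is $\int_0^\ell n(r)\,dr$. It is therefore at most

$$
\lambda(\ell)=
\begin{cases}
B\sqrt\ell & d=1,\\
C\ln(2+\ell) & d=2,\\
C & d>2.
\end{cases}\tag{18}
$$

For $d=1$ we used the logarithm in the minimum, so $B$ does not depend on $p$. We take the constants large enough that $B\ge1$ and $\lambda(\ell)\ge1$ for $\ell\ge1$.

Now place a cube of side $h\le R/2$ in $\mathsf T_R$ at a uniform random position. Consider a pair with displacement $\mathbf z$. The positions for which a given endpoint is inside the cube and the other is outside have volume at most $\sqrt d\,h^{d-1}\|\mathbf z\|$. Hence

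$$
\overline{\#\{\text{points in the cube whose partner is outside}\}}\le2\sqrt d\,h^{d-1}\lambda(\ell).\tag{19}
$$

### B. Cutting out a cube

Let $Q$ be a cube of side $L=N^{1/d}$, and fix $\ell=2\sqrt d\,L$. Let $\delta(x)$ be the distance from $x\in Q$ to $\partial Q$. For $0\le r\le\ell$, denote by $G_r$ the minimum (7) in the Poisson ensemble on $Q$, with penalty

$$
u_r(x)=\tfrac12\max\{r,\delta(x)\}^p.
$$

Note that $u_r\le\ell^p/2$, with equality everywhere when $r=\ell$.

Place $Q$ at random in $\mathsf T_R$, and take an optimal matching for $F_\ell$ on the torus. Charge each unmatched point its penalty, and each matched point half the cost of its pair. The average total charge in $Q$ is $L^df_\ell(R)$.

The pairs contained in $Q$ form a competitor for $G_r$. A point $x$ that loses its partner belonged to a pair of length at least $\delta(x)$, so $u_r(x)$ exceeds its charge by at most $r^p/2$. Using Eq. (19) and letting $R\to\infty$,

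$$
\overline{G_r}\le L^de_\ell+\sqrt d\,r^pL^{d-1}\lambda(\ell).\tag{20}
$$

Next we construct an admissible partition for $u_s$, with $0<s\le\ell$. Subdivide $Q$ dyadically, and stop at a subcube as soon as its diameter is smaller than $s$ or smaller than its distance from $\partial Q$. A subcube of side $a$ is split only if $\sqrt d\,a\ge s$ and it lies within distance $\sqrt d\,a$ of $\partial Q$. There are at most $C(L/a)^{d-1}$ such subcubes. Summing over the dyadic values of $a$, the number of cells satisfies

$$
J(s)\le
\begin{cases}
C\,\big[1+\ln(\ell/s)\big] & d=1,\\
C\,(L/s)^{d-1} & d\ge2,
\end{cases}\tag{21}
$$

with constants depending only on $d$.

For a given configuration, $G_s$ is a minimum of finitely many absolutely continuous functions of $s$. For almost every $s$, its derivative is at most $\frac p2s^{p-1}$ times the number of unmatched points. By Eq. (10),

$$
\overline{G_\ell}-\overline{G_r}\le\frac p2\int_r^\ell s^{p-1}\sqrt{2L^dJ(s)}\;ds.
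$$

Finally, $G_\ell$ is $F_\ell$ on $Q$, and $\ell$ exceeds the diameter of $Q$. In the fixed ensemble, $F_\ell$ is therefore the optimal cost of a perfect matching in $Q$. Identifying opposite faces can only lower this cost, so Eq. (9) gives $N\beta_N\le\overline{G_\ell}+\ell^p\sqrt N$. Altogether, for every $0\le r\le\ell$,

$$
\beta_N\le e_\ell+\sqrt d\,\frac{r^p\lambda(\ell)}{L}+L^{-d/2}\left[\ell^p+\frac p{\sqrt2}\int_r^\ell s^{p-1}\sqrt{J(s)}\;ds\right].\tag{22}
$$

Since $e_\ell\le e$ and $L^{p-d/2}=N^{-\gamma^*}$, Eq. (5) now reduces to the choice of $r$.

#### 1. Case $d=1$

Here $L=N$ and $\ell=2N$. Taking $r=0$ in Eq. (22) gives

$$
\beta_N\le e_{2N}+C_0\,N^{p-1/2},\tag{23}
$$

which proves Eq. (5). The constant $C_0$ can be taken the same for all $p\in[1/4,1/2)$, since $\int_0^1v^{p-1}\sqrt{1-\ln v}\,dv$ is bounded in that range.

To prove Eq. (6) we bound $e-e_{2N}$ from below. Fix $s\ge1$, and let $\rho_s=\overline{|U_s|}/R$ in the Poisson ensemble on a large circle $\mathsf T_R$. Let $S$ be the number of blue minus the number of red points in a randomly placed interval of length $h\ge1$. Then $\overline{S^2}=2h$ and $\overline{S^4}=12h^2+2h$, so Hölder's inequality gives

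$$
\overline{|S|}\ge\big(\overline{S^2}\big)^{3/2}\big(\overline{S^4}\big)^{-1/2}\ge\tfrac12\sqrt h.
$$

At least $|S|$ points of the interval are unmatched or have their partner outside it. By Eq. (19),

$$
\tfrac12\sqrt h\le h\rho_s+2B\sqrt s.
$$

Choosing $h=64B^2s$ gives $\rho_s\ge1/(32B\sqrt s)$ whenever $R\ge2h$. Insert this in the identity in Eq. (12), let $R\to\infty$, and then let $\ell'\to\infty$. The result is

$$
e-e_{2N}\ge\frac{p\,(2N)^{p-1/2}}{32B\,(1-2p)}.\tag{24}
$$

The coefficient diverges as $p\to1/2$, while $C_0$ stays bounded. Equations (23) and (24) therefore give the upper bound in Eq. (6) for $p$ close enough to $1/2$. The lower bound is Eq. (3), because $K\le\sqrt2/(1-2p)$ for $d=1$.

#### 2. Case $d=2$

Equation (22) reads

$$
\beta_N-e\le C\left[\frac{r^p\lambda(\ell)}{L}+L^{p-1}+L^{-1/2}\int_r^\ell s^{p-\frac32}\,ds\right],\qquad\lambda(\ell)\le C\ln N.
$$

For $p>1/2$ we take $r=0$, and the right-hand side is at most $CL^{p-1}$. For $p=1/2$ we take $r=1$ and obtain $CL^{-1/2}\ln N$. For $p<1/2$ we take $r=L/\lambda(\ell)^2$ and obtain $CL^{p-1}(\ln N)^{1-2p}$. These are the bounds in Eq. (5).

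#### 3. Case $d>2$

Now $\lambda$ is bounded, and Eq. (22) reads

$$
\beta_N-e\le C\left[\frac{r^p}{L}+L^{p-\frac d2}+L^{-1/2}\int_r^\ell s^{p-1-\frac{d-1}2}\,ds\right].
$$

For $p>\frac{d-1}2$ we take $r=0$ and obtain $CL^{p-d/2}$. For $p=\frac{d-1}2$ we take $r=1$ and obtain $CL^{-1/2}\ln N$.

For $p<\frac{d-1}2$ we take $r=L^{1/(d-1)}$. The first and third terms are then at most $CL^{-1+p/(d-1)}$. So is the second, because $p-\frac d2\le-1+\frac p{d-1}$ in this range. This completes the proof of Eq. (5).

## IV. Conclusions and perspectives

For $0<p<d/2$, the average total cost on the unit torus is at least $eN^{1-p/d}-K\sqrt N$ for every $N$. In three dimensions this contradicts the correction predicted in Ref. [6] for all $p<1/2$. It does not conflict with the simulations reported there, which all have $p\ge1$. In one and two dimensions the same scale $\sqrt N$ bounds the correction from both sides, up to the logarithms in Eq. (5).

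A heuristic argument explains the threshold. A density fluctuation of the size of the system involves about $\sqrt N$ points. Matching these points directly across the torus costs about $\sqrt N$. Absorbing them by small collective displacements, as the quadratic ansatz assumes, costs about $N^{(2-p)/d}$. Long pairs are cheaper exactly when $p<2-d/2$. We therefore expect $N^{\gamma^*}(\beta_N-e)$ to converge for $p<\min\{d/2,\,2-d/2\}$, and Eq. (2) to hold for $d>2$ and $p>2-d/2$.

We have not proved either expectation. In particular, for $d=3$ and $p<1/2$ our results give

$$
-K\,N^{-\frac12+\frac p3}\le\beta_N-e\le C\,N^{-\frac13+\frac p6}.
$$

This excludes the predicted negative term of order $N^{-1/3}$. It does not exclude a positive term of that order, and it does not determine the true exponent. A natural way to close the gap is to bound the integrand in Eq. (16) from above, that is, to control the interaction between a point and its periodic images.

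## Appendix A: Proof of (P3) and (P4)

The symmetric difference of two matchings is a disjoint union of paths and cycles, whose edges alternate between the two matchings. *Switching* a component means exchanging its edges between them. This produces two new matchings that together use the same edges as before.

**Proof of (P3).** Let $\pi$ and $\pi'$ be the chosen minimizers for $\omega$ and $\omega+x$. Consider a component of $\pi\triangle\pi'$ that does not contain $x$. Switching it gives new matchings of $\omega$ and of $\omega+x$.

The costs of the two matchings change by opposite amounts, so by optimality neither changes. The total marks of their unmatched points also change by opposite amounts, so by the tie-breaking rule these do not change either. Switching a path changes the status of its two endpoints, and hence the total mark. The component must therefore be a cycle, and a cycle does not affect which points are matched.

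It remains to consider $x$. If $x$ is unmatched in $\pi'$, then $U(\omega+x)=U(\omega)\cup\{x\}$. Otherwise $x$ is one endpoint of a path in $\pi\triangle\pi'$, and the two unmatched sets differ only at its other endpoint.

**Proof of (P4).** Write $F(\omega)=\sum_{z\in\omega}u(z)-V(\omega)$. Here $V(\omega)$ is the largest total weight of a partial matching, when a pair has weight $u(\mathbf b)+u(\mathbf r)-\|\mathbf b-\mathbf r\|^p$.

Let $x$ and $y$ have the same colour. Let $\pi_0$ and $\pi_2$ be optimal for $\omega$ and $\omega+x+y$. Since $x$ is not covered by $\pi_0$, its component in $\pi_0\triangle\pi_2$ is a path starting at $x$, possibly with no edges. This path leaves $x$ along an edge of $\pi_2$, so it enters every later point of the colour of $x$ along an edge of $\pi_0$. As $y$ is not covered by $\pi_0$, the path does not contain $y$.

Switching the path turns $\pi_0$ into a matching of $\omega+x$, and $\pi_2$ into a matching of $\omega+y$. The sum of their weights is unchanged, so $V(\omega+x)+V(\omega+y)\ge V(\omega)+V(\omega+x+y)$. Equivalently,

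$$
F(\omega+y+x)-F(\omega+y)\ge F(\omega+x)-F(\omega).
$$

This holds for every $\omega$. Applying it repeatedly gives

$$
F(\omega+x_1+\dots+x_i)-F(\omega+x_1+\dots+x_{i-1})\ge F(\omega+x_i)-F(\omega),
$$

and summing over $i$ gives Eq. (8).
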